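# Level compressibility of right triangle billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long-range fluctuations in the Dirichlet spectrum of an arbitrary right triangle. We prove a sum rule for the periodic pencils that run along orbits from the right-angled corner to itself: the sum of their squared widths grows logarithmically, with a coefficient that depends only on the area. For irrational angles there are no other pencils, and the diagonal form factor at the origin is exactly 1/3. We then show for the eigenvalues themselves, without any diagonal approximation, that the number variance on long windows is at least one third of the mean, after logarithmic averaging over the window width. This bound holds for every genus of the invariant surface, finite or infinite. In this regime no right triangle has the rigidity of random matrix spectra.

## 1. Introduction

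Right triangles form a one-parameter family of billiards, labelled by an acute angle $\alpha$. If $\alpha/\pi$ is rational, the motion is confined to surfaces of finite genus $g$ [1]. For irrational $\alpha/\pi$, ergodicity and weak mixing have recently been announced [2].

Gorin [3] found numerically that the level correlations become stronger with $g$, or with the least integer $\gamma$ for which $2\alpha\gamma/\pi$ is an integer. He proposed a mechanism by which the irrational triangles, $g=\infty$, should be correlated about as strongly as the Gaussian Orthogonal Ensemble (GOE).

A standard test of this picture is the level compressibility, the ratio of variance to mean for the number of levels in a long window. It is 1 for a Poisson sequence and 0 for the GOE. Semiclassically it is given by the diagonal form factor $K_{\rm diag}(0)$ [4]. Bogomolny, Giraud and Schmit [5] computed this for the Veech triangles $\alpha=\pi/n$. They obtained $(n+\epsilon(n))/(3(n-2))$, with $\epsilon(n)\in\{0,2,6\}$; see [6] for a comparison with large spectra. For the other rational right triangles, Apisa [7] determined the orbit closures and counted the periodic bands. For irrational right triangles many periodic orbits are known [8], and Lozej, Casati and Prosen [9] observed a non-zero compressibility numerically. To our knowledge two questions have remained open:

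(i) What is $K_{\rm diag}(0)$ for an irrational right triangle?

(ii) Can the actual spectrum become rigid as $g\to\infty$?

Let $\mathcal T$ be the triangle, with acute vertices $A,B$ and right-angled vertex $C$. Let $X$ be the flat sphere glued from two copies of $\mathcal T$, and let $\iota$ be the reflection exchanging them. A *pencil* $p$ is a maximal immersed cylinder of closed geodesics on $X$. It has primitive length $l_p$, width $h_p$ and area $s_p=l_ph_p$. We call it *central* if one of its two borders meets no vertex other than $C$.

**Theorem 1.** *For every right triangle, as $T\to\infty$,*
$$\sum_{p\ {\rm central},\ l_p\le T}h_p^2=\Big(\frac{2|\mathcal T|}{\pi}+o(1)\Big)\log T .\tag{1}$$
*If $\alpha/\pi$ is irrational, every pencil is central and $K_{\rm diag}(0)=1/3$.*

Here $K_{\rm diag}(0)$ is understood as a logarithmic mean; see (21). Now let $k_j^2$ be the Dirichlet eigenvalues. Let $n(k,\delta)$ be the number of $k_j$ in $(k,k+\delta]$, and let $L=|\mathcal T|k\delta/2\pi$ be its leading Weyl term. Put
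$$\chi(\delta)=\liminf_{K\to\infty}\frac1K\int_K^{2K}\frac{(n(k,\delta)-L)^2}{L}\,dk .$$

**Theorem 2.** *For every right triangle,*
$$\liminf_{\delta_0\to0}\ \frac1{\log(1/\delta_0)}\int_{\delta_0}^1\chi(\delta)\,\frac{d\delta}{\delta}\ \ge\ \frac13 .\tag{2}$$

The proof of Theorem 1 averages over affine deformations of a rational approximant. Green's formula on such families underlies the work of Eskin, Kontsevich and Zorich [10], and their description by holomorphic motions appears in McMullen [11]. Sum rules for the *first* power of the cylinder area at fixed finite genus are given in [10, 12]. The form factor requires the second power, and irrational angles require estimates that are uniform in the genus.

Section 2 describes the pencils, and section 3 the deformations. Theorem 1 is proved in section 4. Section 5 proves Theorem 2 and gives the dependence of $K_{\rm diag}(0)$ on $\gamma$. Section 6 contains the conclusions, and the appendix proves the trace formula that we use.

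## 2. Periodic pencils

In sections 2–4 we scale $X$ to have area 1. Put $a=2\alpha/\pi$ and $b=1-a$. By the Schwarz–Christoffel formula, the universal cover $\tilde X$ of $X\setminus\{A,B\}$ is the $w$-plane with flat coordinates $\xi$ given by
$$d\xi^2={\rm const}\cdot\frac{e^{aw}\,dw^2}{1-e^{w}} .\tag{3}$$
These coordinates are defined up to $\xi\mapsto\pm\xi+{\rm const}$. The lifts of $C$ are the points of $2\pi i\mathbb Z$. They have cone angle $\pi$, and we call them *poles*. The deck transformation $w\mapsto w+2\pi i$ turns directions by $2\alpha$ modulo $\pi$.

A closed geodesic on $\tilde X$ has constant direction modulo $\pi$, so it is simple. By Gauss–Bonnet it encloses exactly two poles. Moving it inwards, we arrive at a segment joining these poles, traversed twice. The maximal cylinder is therefore closed off at the bottom by a fold; following [13], we call it a *pocket*. Its outer border contains an acute vertex, since otherwise that border would be folded too and the surface would close up.

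Thus central pencils are the same as pockets modulo deck transformations. If $\alpha/\pi$ is irrational, no non-trivial deck transformation preserves a direction. Every closed geodesic on $X$ then lifts to a closed one, so every pencil is central.

*Reduction to rational angles.* Consider the cyclic sequence of triangles crossed by a central pencil. It encloses two poles, so for every $\alpha$ its holonomy is a product of two half-turns, that is, a translation. The width of the corresponding pencil is the transverse gap between the left and right vertices of the unfolded corridor, or zero if there is no gap. Length and width are therefore continuous in $\alpha$. Locally in $\alpha$, only finitely many sequences occur with length at most $T$. So the sum in (1), taken with a continuous cut-off, is continuous in $\alpha$. It suffices to prove (1) for rational $a$, uniformly on compact subsets of $(0,1)$.

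For rational $a$, choose $N\ge10$ such that $Na$ and $Nb$ are integers $\ge2$. Let $Y$ be $\tilde X/2\pi iN\mathbb Z$, with $A$ and $B$ added at its two ends. It is a flat sphere of area $N$ with $N$ poles, and with cone angles $\pi Na$ at $A$ and $\pi Nb$ at $B$. Each central pencil gives $N$ embedded pockets in $Y$.

All constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ in sections 3 and 4 are independent of $N$ and locally uniform in $a$.

## 3. Affine deformations

For complex $\lambda$ with $|\lambda|=\tanh t<1$, give $Y$ the flat coordinates
$$\xi_\lambda=\frac{\xi+\lambda\bar\xi}{\sqrt{1-|\lambda|^2}} .$$
The area measure $\mu$ and the geodesics are unchanged, and lengths change by a factor at most $e^t$. We write $\langle\cdot\rangle$ for the mean over the circle $|\lambda|=\tanh t$, whose hyperbolic radius is $2t$. In such means we assume $t\ge2$.

### 3.1. Mean values

By the Ahlfors–Bers theorem [14], the deformed surface has a conformal coordinate $z_\lambda:Y\to\hat{\mathbb C}$ that depends holomorphically on $\lambda$ at each point. We normalise it to be $0$ at $A$, $\infty$ at $B$, and $1$ at the pole $w=0$. Put $w_\lambda=N\log z_\lambda$. This lifts to a quasiconformal map $\tilde X\to\mathbb C$, with $w_0=w$. From now on $w$ stands for $w_\lambda$, and $w_1,\dots,w_N$ denote the positions of the poles. Comparing zeros and poles gives
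$$(d\xi+\lambda\,d\bar\xi)^2=\frac{dw^2}{Q_\lambda(w)},\qquad Q_\lambda(w)=c(\lambda)\,e^{-aw}\prod_{i=1}^N\big(1-e^{(w-w_i)/N}\big).$$
The factor $c(\lambda)$ is holomorphic and non-zero. Indeed, the period around a fixed pocket is $v+\lambda\bar v\ne0$, and it equals $c(\lambda)^{-1/2}$ times a contour integral that is holomorphic in the $w_i$.

The logarithmic density of $\mu$ in the $w$-plane is
$$u(x)=\log\frac{d\mu}{d^2w}=2\log\cosh t-\log|Q_\lambda(w_\lambda(x))| .$$
For each regular point $x$, the last term is harmonic in $\lambda$. Hence
$$\Big\langle\int_Yu\,d\mu\Big\rangle=2tN+O(N).\tag{4}$$
Here and below the exchange of integrals is justified by the explicit density, whose singularities are of power type and move continuously with $\lambda$.

Let $c_0$ be the length of the shortest geodesic segment between vertices of $X$, and put $r=c_0e^{-t}/10$. In the deformed metric, all such segments and all closed geodesics have length at least $10r$. Let $D_A,D_B$ be the cones of radius $r$ about $A,B$, and put $E=Y\setminus(D_A\cup D_B)$.

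The cone $D_A$ has a conformal coordinate $W$, taken modulo $2\pi iN$ with ${\rm Re}\,W<0$, in which the distance to $A$ is $re^{a{\rm Re}W/2}$. On $D_B$ we take ${\rm Re}\,W>0$, with distance $re^{-b{\rm Re}W/2}$ to $B$. On these cones
$$w=W+\sigma_A+\varphi_A(W),\qquad w=W+\sigma_B+\varphi_B(W),$$
where $\varphi_A,\varphi_B$ are holomorphic and vanish at infinity. Comparing densities at the two ends gives
$$a\,{\rm Re}\,\sigma_A=\log|c|+2\log\frac{ar}{2\cosh t},\qquad b\,{\rm Re}\,\sigma_B=-\log|c|+\frac1N\sum_i{\rm Re}\,w_i-2\log\frac{br}{2\cosh t}.$$
By harmonicity, ${\rm Re}\,\sigma_A$ and ${\rm Re}\,\sigma_B$ have means $O(t)$.

Put $\Lambda={\rm Re}(\sigma_B-\sigma_A)$, and write $|\cdot|_w$ for Euclidean area in $w$. Compute the area between the curves ${\rm Re}\,W=\pm R$ and let $R\to\infty$. Since $\varphi_A',\varphi_B'$ have zero mean on vertical circles, we obtain the area theorem
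$$|E|_w+\int|\varphi_A'|^2d^2W+\int|\varphi_B'|^2d^2W=2\pi N\Lambda .\tag{5}$$

On $D_A$ we have $u=2\log(\tfrac a2\,{\rm dist}(\cdot,A))-2\log|1+\varphi_A'|$, and the last term has zero mean on circles about $A$. The same holds on $D_B$. So the cones contribute $O(N)$ to (4). On $E$, Jensen's inequality and (5) bound the negative part $u^-$. Altogether,
$$\Big\langle\int_Eu\,d\mu\Big\rangle=2tN+O(N),\qquad \int_Eu^-d\mu\le N\log(1+2\pi\Lambda).\tag{6}$$

### 3.2. An energy bound

Let $\eta=|{\rm Re}\,W|$ on the cones and $\eta=0$ on $E$. Let $\omega_A,\omega_B$ be the measures $d\,{\rm Im}W/2\pi$ on the boundaries of the two cones, so that $\Delta\eta=2\pi(\omega_A+\omega_B)$. The measure $\omega=a\omega_A+b\omega_B$ has mass $N$. Define
$$I=-\iint\log|z-z'|\,d(\mu-\omega)\,d(\mu-\omega)\ \ge0 .$$
For test functions $f$ one has the usual inequality
$$\Big|\int f\,d(\mu-\omega)\Big|^2\le\frac I{2\pi}\int|\nabla f|^2 .\tag{7}$$

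The measures $\omega_A/N$ and $\omega_B/N$ are the harmonic measures of the cones, seen from $z=0$ and $z=\infty$. The logarithmic potential of $\omega$ is therefore
$$a({\rm Re}\,w+\eta1_{D_A})+b({\rm Re}\,\sigma_B+\eta1_{D_B}).$$
It follows that
$$I=-\iint\log|z-z'|\,d\mu\,d\mu+2a\int{\rm Re}\,w\,d\mu+N\big(b^2\,{\rm Re}\,\sigma_B-a^2\,{\rm Re}\,\sigma_A\big)+O(N).$$
The first two terms are harmonic in $\lambda$. At $\lambda=0$ the measure $\mu-\omega$ is lifted from $X$, so $I$ is $N$ times a Dirichlet integral on $X$ and is $O(N)$. Hence the quantity $\Theta=1+\Lambda+I/N$ satisfies
$$\langle\Theta\rangle\lesssim t .\tag{8}$$

Let $l_\lambda,h_\lambda$ be the deformed length and width of a pocket, and $s=l_\lambda h_\lambda$ its area. Call the pocket *thick* if $h_\lambda>l_\lambda$. Thick pockets are disjoint: if two pockets cross, the length of each is at least the width of the other. In particular there are at most $N/2$ of them. Inside a pocket, $y$ denotes the distance from the outer border. The part $y\ge l_\lambda/2$ lies in $E$.

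Let $M(x)$ be the $\mu$-mass of the unit $w$-disc about $w(x)$, and let $H(x)$ be the maximum of $\eta$ on that disc.

**Lemma 1.** *For every $\lambda$,*
$$\int_E(M+H)\,d\mu\lesssim N\Theta,\qquad \sum_{\rm thick}s\,h_\lambda^2\lesssim N\Theta .\tag{9}$$

*Proof.* Choose $w$-discs $B_i$ of radius 2 such that every unit disc lies in one of them, and such that the concentric discs $B_i^*$ of radius 4 have bounded overlap. Let $f_i$ be standard bump functions, equal to 1 on $B_i$ and supported in $B_i^*$. Put
$$\mu_i=\int f_i\,d\mu,\qquad\omega_i=\int f_i\,d\omega,\qquad e_i=\int_{B_i^*}(|\nabla\eta|-1)_+^2\,d^2w .$$
On the cones $|\nabla\eta|=|1+\varphi'|^{-1}$, so (5) gives $\sum e_i\lesssim N\Lambda$.

Integration by parts gives $\omega_i\lesssim\int_{B_i^*}|\nabla\eta|\lesssim1+\sqrt{e_i}$. Thus $\omega_i^2\lesssim\omega_i+e_i$, and $\sum\omega_i^2\lesssim N\Theta$. Applying (7) to finite sums $\sum(\mu_i-\omega_i)f_i$ gives $\sum(\mu_i-\omega_i)^2\lesssim I$. So $\sum\mu_i^2\lesssim N\Theta$, which bounds $\int M\,d\mu$.

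Suppose that $B_i$ meets $E$. Since $E$ is connected and winds around the cylinder, each concentric circle of radius between 2 and 4 meets $E$. Since $\eta$ is subharmonic, each such circle also contains a point where $\eta\ge\max_{B_i}\eta$. Integrating $|\nabla\eta|$ over these circles gives $\max_{B_i}\eta\lesssim1+\sqrt{e_i}$. By Cauchy–Schwarz,
$$\int_EH\,d\mu\lesssim\sum\mu_i(1+\sqrt{e_i})\lesssim N\Theta .$$

Finally take $f=s\,(y/l_\lambda-1/2)_+$ on each thick pocket and $f=0$ elsewhere. Then $\int f\,d\omega=0$, $\int f\,d\mu\ge\frac18\sum sh_\lambda^2$, and $\int|\nabla f|^2\le\sum sh_\lambda^2$. The second bound in (9) follows from (7). ∎

## 4. The sum rule

Put $\Pi(\lambda)=\sum_{\rm thick}h_\lambda^2$. We show that the growth of $\int u\,d\mu$ in (4) comes, to leading order, entirely from the thick pockets:
$$\langle\Pi\rangle=N\Big(\frac t\pi+o(t)\Big).\tag{10}$$

### 4.1. Upper bound

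In a thick pocket write $l,h$ for $l_\lambda,h_\lambda$. Let $\bar u(y)$ be the mean of $u$ over the closed geodesic at depth $y$. This geodesic encloses two zeros of $Q_\lambda$, so $\bar u'(y)=4\pi/l$. Jensen's inequality on the layer $Z=\{l/2\le y\le l\}$ gives $\bar u(3l/4)\ge-\log(2|Z|_w/l^2)$. Therefore
$$\int_{y\ge l/2}u\,d\mu\ \ge\ 2\pi h^2-3\pi s-s\log\frac hl-s\log\Big(1+\frac{2|Z|_w}{s}\Big).$$
Sum over the thick pockets, using concavity of the logarithm, the identity $\sum s\,h/l=\Pi$, and (5). On the rest of $E$ use the bound on $u^-$ in (6). This yields
$$\int_Eu\,d\mu\ \ge\ 2\pi\Pi-N\log(1+\Pi/N)-O\big(N\log(2+\Lambda)\big).$$
Taking means, (6) and (8) give $\langle\Pi\rangle\le N(t/\pi+O(\log t))$.

### 4.2. Clusters of poles

For the lower bound we must show that tight clusters of three or more poles contribute only $o(t)$. We detect clusters by the maximal term of a power series, as in Wiman–Valiron theory. For a regular point $x\in\tilde X$ put
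$$F(\zeta)=(1-|\lambda|^2)\,Q_\lambda(w(x)+\zeta)=\sum_{n\ge0}f_n\zeta^n .$$
Then $F=(dw/d\xi_\lambda)^2$, the density of $\mu$ is $1/|F|$, and $u(x)=-\log|f_0|$. Define radii $R_1\le R_2\le\cdots$ and *gaps* $G_j\ge0$ by
$$\max_n|f_n|R^n=|f_0|\prod_{j\ge1}\max(1,R/R_j),\qquad G_j=\log\frac{R_{j+1}}{R_j}.$$
If $G_j>0$, the $j$th term is maximal for $R_j\le R\le R_{j+1}$. Summing two geometric series gives
$$\Big|\frac{F(\zeta)}{f_j\zeta^j}-1\Big|\le\frac43\Big(\frac{R_j}{|\zeta|}+\frac{|\zeta|}{R_{j+1}}\Big)\le\frac23\qquad\text{for }4R_j\le|\zeta|\le R_{j+1}/4 .\tag{11}$$
This annulus contains no zero of $F$ and, by Rouché's theorem, surrounds exactly $j$ zeros. Let $\rho_j$ be the $w$-distance from $x$ to the $j$th nearest pole. Then in all cases
$$G_j\le\log(\rho_{j+1}/\rho_j)+\log16 .\tag{12}$$

**Lemma 2.** *For every $\lambda$, $\int_Y\log(\rho_2/\rho_1)\,d\mu\lesssim N$ and $\int_YG_2\,d\mu\le\pi\Pi+O(N)$.*

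*Proof.* About each pole $w_i$ take the disc whose radius $d_i$ is half the distance to the nearest other pole. These discs are disjoint, and $\rho_2\le3\rho_1$ outside them. Inside the $i$th disc, $\rho_2\le3d_i$, and the density is $|w-w_i|^{-1}$ times the modulus of a holomorphic function. Circular means of such a modulus increase with the radius. Hence the concentric disc of radius $\varepsilon d_i$ carries at most a fraction $\varepsilon$ of the mass. This proves the first bound.

Now suppose that $G_2(x)$ is large. By (11), $d\xi_\lambda=f_2^{-1/2}(1+e(\zeta))\,d\zeta/\zeta$ on the annulus, with $e=O(R_2/|\zeta|+|\zeta|/R_3)$. The constant Laurent coefficient of $e$ is $O(\sqrt{R_2/R_3})$, as one sees on the middle circle. So
$$\xi_\lambda=\varkappa\,(\log\zeta+\psi(\zeta)),$$
where $\varkappa$ is constant and $\psi$ is single-valued. After the annulus is shortened by a fixed large factor at each end, both $\psi$ and $\zeta\psi'$ are small.

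The curves ${\rm Re}(\xi_\lambda/\varkappa)={\rm const}$ are then closed geodesics of length $l_\lambda=2\pi|\varkappa|$ surrounding $x$. They fill a cylinder of width at least $|\varkappa|(G_2-O(1))$. So $x$ lies in a thick pocket, and $G_2(x)\le2\pi y(x)/l_\lambda+O(1)$. The integral of $2\pi y/l_\lambda$ over a pocket is $\pi h_\lambda^2$. ∎

**Lemma 3.** *For $j\ge3$ and every regular $x$, $\langle G_j(x)\rangle=O_j(\sqrt t)$, uniformly in $x$.*

*Proof.* Constants may depend on $j$.

*Step 1: $G_j$ changes by at most a constant $L_j$ over hyperbolic distance 1.* Let $\lambda,\lambda'$ be at distance at most 1, and mark objects at $\lambda'$ by a star. We may assume that $G_j$ is large. The map $\zeta\mapsto\zeta^*$ is a quasiconformal map of the plane fixing 0, with bounded dilatation. So it and its inverse are uniformly quasisymmetric [14].

Take $\zeta$ with $8R_j\le|\zeta|\le R_{j+1}/8$, and a disc about it of radius a small fixed multiple of $|\zeta|$. By (11), $\xi_\lambda$ is univalent on this disc, and its image has inradius $\asymp|f_j|^{-1/2}|\zeta|^{1-j/2}$ about the image of $\zeta$. The same holds for $\xi_{\lambda'}$, which differs from $\xi_\lambda$ by a bounded affine map. In the $\zeta^*$-plane, the image of the disc has inradius $\asymp|\zeta^*|$ about $\zeta^*$. Koebe's theorem therefore gives
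$$|F^*(\zeta^*)|^{-1/2}|\zeta^*|\asymp|f_j|^{-1/2}|\zeta|^{1-j/2}.\tag{13}$$

By quasisymmetry, the image of our annulus contains a round annulus $R_-\le|\zeta^*|\le R_+$ whose boundary circles come from $|\zeta|\asymp R_j$ and $|\zeta|\asymp R_{j+1}$. Also, points on one circle $|\zeta^*|={\rm const}$ have comparable $|\zeta|$. By (13), $\log|F^*/\zeta^{*j}|$ has bounded oscillation on each such circle. Its circular mean is constant, because the annulus is free of zeros and surrounds exactly $j$ of them. Hence $|F^*|\asymp\Gamma|\zeta^*|^j$ throughout, for some $\Gamma>0$.

Insert this in (13). **Since $j\ne2$**, the ratio $|\zeta^*|/|\zeta|$ is constant up to bounded factors. So $R_+/R_-\asymp R_{j+1}/R_j$.

Cauchy's estimates give $|f_n^*|\lesssim\Gamma R_\pm^{\,j-n}$. On the middle circle the terms with $n\ne j$ are then negligible, so $|f_j^*|\asymp\Gamma$. It follows that $R_j^*\lesssim R_-$ and $R_{j+1}^*\gtrsim R_+$. Thus $G_j^*\ge G_j-O(1)$, and the reverse inequality follows by symmetry.

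*Step 2: $G_j$ is superharmonic in $\lambda$ where it is positive.* The function $G_j$ is continuous. Where $G_j>0$ we have $f_j\neq0$ and
$$G_j=\inf_{n>j}\frac{\log|f_j/f_n|}{n-j}-\max_{n<j}\frac{\log|f_n/f_j|}{j-n}.$$
The ratios $f_n/f_j$ are holomorphic in $\lambda$, so the right-hand side is superharmonic.

*Step 3: averaging.* Convolve $G_j$ with a smooth radial probability kernel supported in the hyperbolic unit ball. The result $\tilde G$ satisfies $|\tilde G-G_j|\le L_j$ and $|\nabla\tilde G|\lesssim1$. Moreover $\Delta\tilde G\le0$ wherever $\tilde G>2L_j$.

For the given $t$, choose a smooth convex function $\Phi$ that vanishes below $2L_j$, has slope 1 above $2L_j+\sqrt t$, and satisfies $\Phi''\lesssim t^{-1/2}$. Then $\Delta\Phi(\tilde G)\lesssim t^{-1/2}$ everywhere.

In the hyperbolic plane, a function with Laplacian at most 1 has mean over a circle of radius $R$ at most its central value plus $R$. At $\lambda=0$ the poles are equally spaced, so $G_j=O(1)$ by (12). Hence $\langle\Phi(\tilde G)\rangle\lesssim\sqrt t$. Since $G_j\le\Phi(\tilde G)+O(\sqrt t)$, the lemma follows. ∎

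### 4.3. Lower bound

**Lemma 4.** *For every integer $J\ge4$ and every regular $x\in E$,*
$$u\le\log^+M+\log\frac{\rho_2}{\rho_1}+2G_2+2\sum_{j=3}^{J-1}G_j+\frac2J\,(u^++2t+H)+O(1).\tag{14}$$

*Proof.* Suppose first that $\rho_2>1$. By Jensen's formula, the mean of $-\log|F|$ over the unit disc is at least $u(x)-\log^+(1/\rho_1)$. By Jensen's inequality it is at most $\log(M/\pi)$. This gives (14).

Now let $\rho_2\le1$, and put $d_j=\log^+(1/R_j)$. On $|\zeta|\le e^{-d_2}/2$ we have $|F|\le2|f_0|e^{G_1}$. Bounding $M$ below by the mass of this disc gives
$$u\le\log M+G_1+2d_2+O(1).$$
Also $d_2\le G_2+\dots+G_{J-1}+d_J$, and by Cauchy's estimate
$$Jd_J\le\sum_jd_j\le u+\log\max_{|\zeta|\le1}|F| .$$
In view of (12), it remains to show that $|F|\lesssim e^{2t+H}$ on the unit disc.

Let $x'$ be a point of this disc. Two poles lie within $w$-distance 2 of it.

If $x'$ is at flat distance at least $r$ from all poles, the flat disc of radius $re^{-H/2}$ about $x'$ contains no singular point. It is embedded, because a self-overlap would produce either a pole or a closed geodesic shorter than $2r$. Its $w$-image omits the poles. So Koebe's theorem gives $|dw/d\xi_\lambda|\lesssim e^{H/2}/r$ at $x'$.

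Otherwise $x'$ lies within distance $r$ of a pole. Use the coordinate $(\xi_\lambda/2r)^2$ on the cone of radius $2r$ about that pole. In this coordinate the cone is the unit disc and $x'$ has modulus at most $1/4$. The $w$-image of the cone omits at least one of the two nearby poles. Koebe's theorem now gives $|dw/d\xi_\lambda|\lesssim1/r$. ∎

Integrate (14) over $E$ and take the mean over $\lambda$. By (6), (8) and Lemma 1, the term $\log^+M$ contributes $O(N\log t)$, and $u^++2t+H$ contributes $O(Nt)$. Lemmas 2 and 3 handle the other terms. We obtain
$$2t\le2\pi\langle\Pi\rangle/N+O_J(\sqrt t)+O(t/J).$$
Let $t\to\infty$ and then $J\to\infty$. Together with section 4.1, this proves (10), uniformly in $a$ and $N$.

### 4.4. Ordering the pencils by length

In this subsection all sums run over central pencils. Put $q_p=l_p/h_p$. Under the deformation, $h_p^2$ is multiplied by the Poisson kernel
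$$P(\theta)=(e^{2t}\sin^2\theta+e^{-2t}\cos^2\theta)^{-1},$$
where $\theta$ is uniformly distributed as $\lambda$ runs over the circle. The pocket is thick exactly when $P>q_p$. Thus
$$\langle\Pi\rangle/N=\sum_ph_p^2\,\langle P\,1_{P>q_p}\rangle .\tag{15}$$
We have $\langle P\rangle=1$, $P\le e^{2t}$ and $\langle\sqrt P\rangle\lesssim te^{-t}$. The weight in (15) is therefore at most 1, vanishes for $q_p\ge e^{2t}$, and equals $1-O(1/t)$ for $q_p\le e^{2t}t^{-4}$. So (10), and in the same way (9) with (8), give
$$\sum_{q_p\le v}h_p^2=\Big(\frac1{2\pi}+o(1)\Big)\log v,\qquad\sum_{q_p\le v}s_ph_p^2\lesssim\log v .\tag{16}$$
Moreover $\langle1_{P>q}\rangle\gtrsim e^{-2t}$ for $q\le e^{2t}/4$. As there are at most $N/2$ thick pockets,
$$\#\{p:q_p\le v\}\lesssim v .\tag{17}$$

By (17), the pencils with $l_p\le T$ and $v<q_p\le2v$ contribute $O(T^2/v)$ to $\sum h_p^2$. Summing over dyadic $v\ge T^2$ gives $O(1)$. With (16), this proves the upper bound in (1).

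Conversely, $l_p^2=s_pq_p$. So every pencil with $q_p\le T^2/\log T$ and $s_p\le\log T$ has length at most $T$. In this range of $q_p$, the pencils with $s_p>\log T$ contribute $O(1)$, by (16). This proves the lower bound, and hence (1). ∎

As a check, take $\alpha=\pi/4$. The double cover of $X$ branched at $A,B$ is a pillowcase of area 2. Its cylinders correspond to the primitive vectors, up to sign, of a lattice of covolume 4, and satisfy $\sum h^2\sim(6/\pi)\log T$. One parity class in three is central, and each pencil is counted twice. This gives $(1/\pi)\log T$, in agreement with (1).

## 5. Number variance

Let $\mathcal A(\ell)$ be the total area of the pencils for which $\ell$ is a multiple of $l_p$. The appendix proves the following statement.

**Lemma 5.** *Fix $\ell>0$ and $\varepsilon>0$, and let $f(k)=\psi(k/K)e^{i\ell k}$. Uniformly for $\psi$ in bounded subsets of $C_c^\infty(0,\infty)$,*
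$$\sum_jf(k_j)=\frac{\mathcal A(\ell)}{2\pi}\int_0^\infty f(k)J_0(k\ell)\,k\,dk+O(K^{1+\varepsilon}).\tag{18}$$

### Proof of Theorem 2

Put $R(k)=(n(k,\delta)-L)/\sqrt L$, and let $\phi\in C_c^\infty(1,2)$ be real. A level $k_j$ is counted in $n(k,\delta)$ when $k=k_j-\tau$ with $0<\tau\le\delta$. Apply (18) for each $\tau$, and use the large-argument asymptotics of $J_0$. The smooth term $L$ contributes nothing in the limit, and we get
$$\lim_{K\to\infty}\frac1K\int R(k)\phi(k/K)e^{i\ell k}dk=c_\ell\int\phi,\qquad|c_\ell|^2=\frac{\mathcal A(\ell)^2\sin^2(\ell\delta/2)}{\pi^2|\mathcal T|\,\delta\,\ell^3}.$$
The frequency $-\ell$ gives the complex conjugate. Finitely many functions $\phi(k/K)e^{\pm i\ell k}$ are asymptotically orthogonal. Apply Bessel's inequality to them, and then let $\phi$ tend to the indicator of $[1,2]$. This gives
$$\chi(\delta)\ge\frac2{\pi^2|\mathcal T|\,\delta}\sum_\ell\frac{\mathcal A(\ell)^2}{\ell^3}\sin^2\frac{\ell\delta}2 .\tag{19}$$

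All pencils enter $\mathcal A(\ell)$ with the same sign. Discarding cross terms can therefore only decrease (19). We keep the products of a pencil $p$ with itself and with $\iota p$, and obtain
$$\chi(\delta)\ge\chi_{\rm diag}(\delta):=\frac2{\pi^2|\mathcal T|}\sum_p\epsilon_ph_p^2\sum_{\nu\ge1}\frac1{\nu^2}\,\frac{\sin^2(\nu l_p\delta/2)}{\nu l_p\delta}.\tag{20}$$
Here $\epsilon_p=2$ if $\iota p\ne p$, and $\epsilon_p=1$ otherwise. The diagonal form factor is
$$K_{\rm diag}(0)=\lim_{\delta_0\to0}\frac1{\log(1/\delta_0)}\int_{\delta_0}^1\chi_{\rm diag}(\delta)\,\frac{d\delta}\delta .\tag{21}$$

Central pencils with $\iota p=p$ are negligible. The reflection cannot exchange their two borders, since only one border contains an acute vertex. So their orbits hit a side at a right angle. Different pencils occupy disjoint intervals of the sides, and hence $\sum h_p^2<\infty$ for this class.

Suppose that a family of pencils with $\epsilon_p=2$ satisfies $\sum_{l_p\le T}h_p^2\sim\kappa\log T$. Integrating (20) produces the weights
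$$\int_{\nu l_p\delta_0}^{\nu l_p}\frac{\sin^2(\sigma/2)}{\sigma^2}\,d\sigma .$$
These are at most $\min(\pi/4,\,1/(l_p\delta_0))$. For fixed $\nu$ they tend to $\pi/4$ in the range $1\ll l_p\ll1/\delta_0$. By dominated convergence in $\nu$, the family contributes to (21) the amount
$$\frac4{\pi^2|\mathcal T|}\cdot\kappa\cdot\frac{\pi^2}6\cdot\frac\pi4=\frac{\pi\kappa}{6|\mathcal T|}.\tag{22}$$
For the central pencils, (1) gives $\kappa=2|\mathcal T|/\pi$, and (22) equals $1/3$. All other terms of (20) are non-negative, which proves Theorem 2. For irrational angles there are no other terms, which completes the proof of Theorem 1. ∎

### Dependence on the genus

For rational angles, the excess of $K_{\rm diag}(0)$ over $1/3$ can be evaluated from published results. Theorems 1 and 2 do not depend on this computation.

Write $\alpha=m\pi/2\gamma$, where $m+n=\gamma$ and $m,n$ are coprime. Assume $m,n\ge3$, which excludes exactly the Veech triangles. Scale $X$ to area 1 and take $N=\gamma$. Then $Y$ lies in the stratum $\mathcal Q(m-2,n-2,-1^\gamma)$, of complex dimension $\gamma$. We use three facts.

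- The $GL(2,\mathbb R)$-orbit of $Y$ is dense in the stratum [7]. Its cylinder counts, with bounded area weights, therefore obey in logarithmic mean the quadratic law with the Siegel–Veech constants of the stratum [15].
- In a genus zero stratum with orders $d_i$, the area-weighted constant is $c_1=-(8\pi^2)^{-1}\sum d_i(d_i+4)/(d_i+2)$ [10]. Here this gives $c_1=\gamma(1+2/mn)/4\pi^2$.
- The cylinders that fill more than a fraction $x$ of the surface make up a proportion $(1-x)^{\gamma-2}$ of all cylinders [13, 16].

By the last fact, the constant weighted by squared area is $c_2=2c_1/\gamma$. Each pencil lifts to $\gamma$ cylinders, and only finitely many pencils are $\iota$-invariant. Partial summation gives $\kappa=2\pi c_2$. Then (22) yields
$$K_{\rm diag}(0)=\frac13+\frac2{3mn}.\tag{23}$$
For the triangles $\alpha=3\pi/14$ and $3\pi/16$ studied in [3], this is $7/18$ and $17/45$. The value in [5] for $\alpha=\pi/7$ is $7/15$. So triangles with the same $\gamma$, here $\gamma=7$, can have different form factors.

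## 6. Conclusions

The central pencils contribute exactly $1/3$ to the diagonal form factor of every right triangle. The genus enters only through the remaining pencils. By (23) their contribution decreases with $\gamma$ at comparable angles, in line with the trend found in [3], and for irrational angles they are absent. The end point of this trend is therefore $1/3$ rather than the GOE value $0$.

By Theorem 2, the same number is a lower bound for the true spectrum. This is a collective effect of infinitely many pencils, since any finite set of them contributes only $O(\delta)$ to (19).

The results have three limitations. First, Theorem 2 is an inequality; equality would require, among other things, control of accidental coincidences between lengths. Second, it involves a logarithmic mean over $\delta$. Third, the energy tends to infinity first, so the windows contain of order $k\delta$ levels. Nothing is claimed about the spacing distribution, or about windows with a fixed number of levels, which are the quantities fitted in [3, 6].

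## Appendix. The trace formula

The main term of (18) is standard in semiclassics [1, 17]. Hillairet [18] derived it rigorously for regular families of periodic geodesics. We give a proof that needs no assumption on the borders of the pencils or on coinciding lengths.

Put $\rho=K^{-1/2+\varepsilon/2}$ and $\mathcal F=f(\sqrt{-\Delta})$, where $\Delta$ is the Friedrichs Laplacian on $X$. Dirichlet eigenfunctions are the $\iota$-odd ones, so the left-hand side of (18) equals $\frac12{\rm Tr}\,\mathcal F(1-\iota)$. "Negligible" will mean $O(K^{-\infty})$.

*Wave packets.* Fix a smooth radial function $g_0$ supported in the unit disc, with $\|g_0\|_2=1$. For $x$ farther than $\rho$ from the vertices, put
$$\phi_{x,\xi}(y)=K^{1/2}g_0\big(K^{1/2}(y-x)\big)e^{i\xi\cdot(y-x)} .$$
The operator $(2\pi)^{-2}\iint|\phi\rangle\langle\phi|\,d\xi\,dx$ is multiplication by a function with values in $[0,1]$. This function equals 1 beyond distance $2\rho$ from the vertices.

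The Dirichlet heat kernel is bounded by the free one. So the squares of the normalised eigenfunctions with $k_j\lesssim K$ sum to $O(K^2)$ at every point. Hence
$$\sum_jf(k_j)=\frac1{2(2\pi)^2}\iint\big[\langle\mathcal F\phi,\phi\rangle-\langle\mathcal F\phi,\iota\phi\rangle\big]\,d\xi\,dx+O(K^2\rho^2).$$
Integration by parts against the Helmholtz equation shows that only $|\xi|\asymp K$ matters. The integrand is bounded. So any set of positions and directions of measure $O(\rho^2)$ contributes $O(K^2\rho^2)=O(K^{1+\varepsilon})$, and may be discarded.

*Propagation.* In the plane, consider $e^{i\tau|D|}\psi(|D|/K)\phi$ for $|\tau|\le\ell$. By non-stationary phase it is negligible, with all derivatives, outside any fixed small multiple of $\rho$ from the point $x-\tau\xi/|\xi|$. Its Fourier transform is negligible beyond distance $K\rho$ from $\xi$.

Suppose that the ray from $x$ in direction $-\xi$ stays farther than $\rho$ from the vertices up to length $\ell$. Cut off the free wave and transplant it to $X$ along this ray. It then solves the wave equation on $X$ up to a negligible error.

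Its Cauchy data agree with those of $e^{i\tau\sqrt{-\Delta}}\psi(\sqrt{-\Delta}/K)\phi$ up to a negligible error. This follows from finite propagation speed, because the even extensions of $\psi(k/K)$ and $k\psi(k/K)$ have Fourier transforms concentrated at times $O(1/K)$. The energy estimate now identifies $\mathcal F\phi$ with the transplanted free wave.

If the opposite ray is clear instead, apply the same argument to $\mathcal F^*\phi$. Since $\mathcal F$ commutes with $\iota$, this determines both inner products equally well.

It remains to consider the case where *both* rays come within $\rho$ of a vertex. Unfolding between the first such approaches shows that $x$ and the direction lie within $O(\rho)$ of a straight segment joining two vertices, of length at most $2\ell+1$. There are finitely many such segments. So this set has measure $O(\rho^2)$ and may be discarded. No diffracted wave has to be computed.

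*Returning packets.* Each remaining inner product is negligible unless the ray returns close to $x$ or to $\iota x$. In that case it equals the planar overlap of $f(|D|)\phi$ with the image of $\phi$ under the Euclidean motion given by the unfolding. These motions belong to a finite set independent of $K$. There are three cases.

- For the term containing $\iota$, the motion is a reflection or a glide reflection. Overlap requires both the position and the direction to be within $O(\rho)$ of its axis. This set has measure $O(\rho^2)$.
- A non-trivial rotation moves $\xi$ by an amount $\asymp K$, so the overlap is negligible.
- For a translation by $v$, overlap requires $|v|=\ell$ once $K$ is large, and the ray must make an angle $O(\rho)$ with $v$. The segment from $x$ to $x+v$ is then a closed geodesic, so $x$ lies in a pencil.

In the last case, discard strips of width $O(\rho)$ along the borders of the pencil. With the angular restriction, this again removes measure $O(\rho^2)$. For the other points $x$, all relevant rays are clear, and the $\xi$-integral of the planar overlap may be extended to the whole plane. Including the factor $(2\pi)^{-2}$, it equals
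$$\frac1{(2\pi)^2}\int f(|\xi|)e^{i\xi\cdot v}\,d\xi=\frac1{2\pi}\int_0^\infty f(k)J_0(k\ell)\,k\,dk .$$
Integration over $x$ gives the area of the pencil. Its two orientations cancel the factor $1/2$, and (18) follows. ∎

## References

[1] P. J. Richens and M. V. Berry, Physica D **2** (1981) 495.

[2] OpenAI, *Ergodicity of triangular billiards with an irrational angle* and *Weak mixing of triangular billiards with an irrational angle*, preprints (2026), github.com/openai/math.

[3] T. Gorin, *Generic spectral properties of right triangle billiards*, arXiv:nlin/0011034.

[4] M. V. Berry, Proc. R. Soc. Lond. A **400** (1985) 229.

[5] E. Bogomolny, O. Giraud and C. Schmit, *Periodic orbits contribution to the 2-point correlation form factor for pseudo-integrable systems*, arXiv:nlin/0101008.

[6] Č. Lozej and E. Bogomolny, *Intermediate spectral statistics of rational triangular quantum billiards*, arXiv:2405.05783.

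[7] P. Apisa, *Billiards in right triangles and orbit closures in genus zero strata*, arXiv:2110.07540.

[8] B. Cipra, R. Hanson and A. Kolan, Phys. Rev. E **52** (1995) 2066; S. Troubetzkoy, arXiv:math/0405280 and math/0505637.

[9] Č. Lozej, G. Casati and T. Prosen, *Quantum chaos in triangular billiards*, arXiv:2110.04168.

[10] A. Eskin, M. Kontsevich and A. Zorich, Publ. Math. IHÉS **120** (2014) 207, Theorem 3.

[11] C. T. McMullen, *Foliations of Hilbert modular surfaces*, Amer. J. Math. **129** (2007) 183.

[12] A. Pardo, *A non-varying phenomenon with an application to the wind-tree model*, arXiv:1704.07682.

[13] J. Athreya, A. Eskin and A. Zorich, *Right-angled billiards and volumes of moduli spaces of quadratic differentials on $\mathbb{CP}^1$*, arXiv:1212.1660.

[14] L. Ahlfors and L. Bers, Ann. of Math. **72** (1960) 385; K. Astala, T. Iwaniec and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane* (Princeton, 2009).

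[15] A. Eskin, M. Mirzakhani and A. Mohammadi, Ann. of Math. **182** (2015) 673, Theorem 2.12.

[16] E. Goujard, *Siegel–Veech constants for strata of moduli spaces of quadratic differentials*, arXiv:1405.5899.

[17] E. Bogomolny, N. Pavloff and C. Schmit, *Diffractive corrections in the trace formula for polygonal billiards*, arXiv:chao-dyn/9910037.

[18] L. Hillairet, *Contribution of periodic diffractive geodesics*, J. Funct. Anal. **226** (2005) 48.
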